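# PAIRING WITH STRONG CORRELATIONS: THE FRACTIONAL AHARONOV–BOHM EFFECT FOR GENERIC INTERACTIONS

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Aharonov–Bohm effect of $N$ electrons on a ring of length $L$ is studied in the dilute limit, for short-range interactions of either sign. The electrons may bind into pairs or larger clusters, and the ring may have any finite width. It is proved that, for every odd $N$ and an open dense set of interactions, the ground state energy has flux period $1/N$ up to an error $o(L^{-2})$. On a single chain the term of order $L^{-2}$ is determined for both odd and even $N$. For odd $N$ it consists of parabolic arcs, and its smallest period is exactly $1/N$. For three electrons with any negative $U$, an arbitrarily weak repulsion between equal spins on neighbouring sites gives the period $1/3$. Integrability is not used.

## 1. Introduction

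The flux period of a ring shows how its electrons move together. Pairing halves the period, and strong repulsion can divide it by the number $N$ of electrons. Kusmartsev [1] found the second effect in the Hubbard ring with $U=\infty$, and Yu and Fowler [2] calculated the first corrections. Kusmartsev, Weisz, Kishore and Takahashi [3] argued from the Bethe equations that it occurs for every $U>0$ at low density. For a dilute ring with negative $U$ they expected nothing finer than the half-flux period.

Later work treated the fine structure at larger $N$ [4], SU($n$) fermions [5] and finite temperature [6]. For impenetrable particles the period has been explained by cyclic permutations of the spin sequence, or necklace [7,8]. Rigorous results on the energy of dilute gases with general repulsive potentials are given in [9]. For attractive fermions, the accepted picture is that the size of the bound state sets the period, whatever the total number of particles [10]. As far as we know, the period $1/N$ has been obtained only for repulsion, or when all $N$ particles form one bound state.

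Here we prove that the period $1/N$ needs neither condition. We fix $N$ and let $L\to\infty$, so that the flux dependence of the energy is $O(L^{-2})$. We introduce a stability condition and show that it holds on an open dense set of interactions (Sec. 2). We verify it for an explicit negative-$U$ model (Sec. 3). We then show that it gives the period $1/N$ for every odd $N$, whatever clusters form (Theorem 1), and we find the limiting energy–flux curve (Theorem 2). The repulsive result of [3] becomes a rigorous special case, valid at any finite width. The expectation of [3] for negative $U$ fails after arbitrarily small changes of the interaction.

The mechanism is that slow clusters cannot pass one another. Few-body studies show that atom–dimer reflection, absent in integrable models, appears when integrability is broken [11]. Our new step is to deduce impenetrability for any number of clusters from the absence of additional binding in a shallow well. Related ideas occur in the theory of weak binding and virtual levels [12,13]. Once impenetrability is known, we follow the collective-motion picture of [3] and the necklace argument of [7,8].

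## 2. Model and stability condition

The sites are $(x,g)$, where $x\in\mathbb Z/L\mathbb Z$ runs along the ring and $g$ belongs to a fixed finite cross-section. Distances, gaps and diameters always refer to $x$. For $N\ge2$ electrons we take

$$H=\sum t_{gg'}(x-x')\,c^\dagger_{xg\sigma}c_{x'g'\sigma}+\sum_{i<j}v_{g_i\sigma_i,g_j\sigma_j}(x_i-x_j). \tag{2.1}$$

The hopping is Hermitian and of finite range. The flux $f$, in units of the flux quantum, enters through $c^\dagger_{x+L}=e^{-2\pi if}c^\dagger_x$. The ground state energy, minimised over all spin sectors, is $E_L(f)$. By the *single chain* we mean a one-point cross-section with nearest-neighbour hopping $-t<0$.

The interaction is real, symmetric under exchange of the two electrons, and invariant under reversal of both spins. Its argument is a representative of $x_i-x_j$ of smallest modulus. We assume

$$\tau(R):=\sup_{|x|\ge R}|v(x)|=o(R^{-2}).$$

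Such interactions form a Banach space $\mathcal V$ with norm $\|v\|=\sup(1+x^2)|v(x)|$. Finite-range interactions are dense in it.

A *type* $a=(p,q)$ specifies $p$ up and $q$ down electrons, and $|a|=p+q\ge1$. Let $H_a$ be their Hamiltonian on the infinite lattice and $\varepsilon_a$ the bottom of its spectrum. Moving trial states far apart gives

$$\varepsilon_{a+b}\le\varepsilon_a+\varepsilon_b. \tag{2.2}$$

Put $\varepsilon=\min_{|a|=N}\varepsilon_a$. A *splitting* is a list $\mathbf a=(a_1,\dots,a_r)$ with $\sum|a_i|=N$. It is *optimal* if $\sum\varepsilon_{a_i}=\varepsilon$. Its number of internal pairs is $P(\mathbf a)=\sum\binom{|a_i|}{2}$.

Let $P$ be the smallest value of $P(\mathbf a)$ among optimal splittings, and call those attaining it *ground splittings*. Each member $a$ of a ground splitting is bound: $\varepsilon_a<\varepsilon_b+\varepsilon_{a-b}$ for every division of $a$. Otherwise dividing it would lower $P$.

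Let $w_R(x)$ be $1$ for $|x|\le R$ and $0$ elsewhere. The corresponding term in (2.1) is $\mathcal N_R$, the number of pairs within distance $R$.

**Definition.** The interaction $v$ is *stable* if, for some $\eta>0$,

$$\varepsilon(v-\eta R^{-2}w_R)\ \ge\ \varepsilon(v)-\eta PR^{-2}-o(R^{-2}),\qquad R\to\infty . \tag{2.3}$$

In words, a wide shallow well gains energy only from the pairs that are already bound together.

**Proposition 1.** *For each $N$, the stable interactions contain an open dense subset of $\mathcal V$. The same holds within the subspace of spin-independent interactions.*

*Proof.* Each $\varepsilon_a$ is Lipschitz in $v$, so the set $F_{\mathbf a}$ of interactions for which $\mathbf a$ is optimal is closed. The boundary of a closed set is closed and nowhere dense. There are finitely many splittings, so the complement of all these boundaries is open and dense.

Take $v$ in this complement and a ground splitting $\mathbf a$. Then $v$ is an interior point of $F_{\mathbf a}$. Since $\|\eta R^{-2}w_R\|\le2\eta$ for $R\ge1$, a small $\eta$ keeps $\mathbf a$ optimal for $v-\eta R^{-2}w_R$ at every $R\ge1$. The well lowers $\varepsilon_{a_i}$ by at most $\eta R^{-2}\binom{|a_i|}2$, which gives (2.3). The argument is unchanged in the subspace, because $w_R$ is spin independent. ∎

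We use two standard formulas. Write $\xi\sim\xi'$ for configurations that differ by one hop. Below, $C$ and $c$ are positive constants independent of $L$, $f$ and the cutoff scales.

For real functions with $\sum_k\chi_k^2=1$, the IMS localisation formula [14] gives

$$\Big|\sum_k\langle\chi_k\psi,H\chi_k\psi\rangle-\langle\psi,H\psi\rangle\Big|\le C\sum_\xi|\psi(\xi)|^2\max_{\xi'\sim\xi}\sum_k\big(\chi_k(\xi)-\chi_k(\xi')\big)^2 . \tag{2.4}$$

Here $C$ depends only on $N$ and the hopping.

Suppose next that the off-diagonal entries of $H$ are nonpositive, and that $\Phi>0$ solves $(H-W)\Phi=E\Phi$ with $W$ diagonal. The ground state representation is

$$\langle\Phi u,(H-E)\Phi u\rangle=\sum_{\{\xi,\xi'\}}|H_{\xi\xi'}|\,\Phi(\xi)\Phi(\xi')\,|u(\xi)-u(\xi')|^2+\sum_\xi W\Phi^2|u|^2. \tag{2.5}$$

We combine it with the Cauchy–Schwarz inequality. Along a path $\xi_0\sim\dots\sim\xi_k$ on which $\Phi\ge c\,\Phi(\xi_0)$,

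$$\Phi(\xi_0)^2|u(\xi_0)-u(\xi_k)|^2\le Ck\sum_i\Phi(\xi_i)\Phi(\xi_{i+1})|u(\xi_i)-u(\xi_{i+1})|^2. \tag{2.6}$$

On the single chain we order the creation operators by spin, and then from left to right. A hop preserves this order, so the nonzero off-diagonal entries of $H_a$ all equal $-t$.

## 3. One-third flux periodicity for three electrons with pairing

We begin with an explicit case. Take the single chain with on-site attraction $U<0$ and a repulsion $V>0$ between equal spins on neighbouring sites. Define $z\in(0,1)$ and $\omega$ by

$$U=2t(z-z^{-1}),\qquad \omega=2t(z+z^{-1})=\sqrt{U^2+16t^2}.$$

An up and a down electron form the usual bound pair, with wave function $z^{|x-y|}$ at rest and band $-\sqrt{U^2+16t^2\cos^2(K/2)}$. The effective masses of the electron and the pair are $m_1=1/(2t)$ and $m_2=\omega/(4t^2)$.

Let the up electrons be at $x_1<x_2$ and the down electron at $y$, and put $d=x_2-x_1$. Consider

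$$\Phi=\begin{cases}z^{x_1-y}-z^{x_2-y}, & y\le x_1,\\ z^{y-x_1}+z^{x_2-y}-2z^{d}, & x_1\le y\le x_2,\\ z^{y-x_2}-z^{y-x_1}, & y\ge x_2 .\end{cases}\tag{3.1}$$

This is a lattice threshold solution of the kind found by McGuire [15], and it can be checked directly.

Each line of (3.1) solves the free equation with energy $-\omega-2t$. The lines agree where their regions meet, and $\Phi$ vanishes at $x_1=x_2$. At $y=x_1$ we have $\Phi=1-z^d$. The second line minus the first, summed over the hops $y\to y+1$ and $x_1\to x_1-1$, equals $2(z-z^{-1})(1-z^d)$. Multiplied by $-t$, this cancels $U\Phi$. The case $y=x_2$ follows by reflection. Thus $\Phi$ solves the equation with $V=0$.

Let $\mu=\min(|y-x_1|,|y-x_2|)$. In the outer regions $\Phi=z^\mu(1-z^d)$. In the middle region $\Phi=A(1-B)+B(1-A)$, with $A=z^{y-x_1}$ and $B=z^{x_2-y}$. Hence

$$(1-z)z^\mu\le\Phi\le2z^\mu . \tag{3.2}$$

Formula (2.5) with $W=V\mathbf 1_{d=1}$, together with (2.2), gives $\varepsilon_{(2,1)}=-\omega-2t$. Three equal spins have energy at least $-6t$, which is higher. So the ground splittings consist of a pair and a single electron, and $P=1$.

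Now start from a configuration with $d\le2R$. Keep fixed the down electron and an up electron nearest to it, and move the other up electron until $d=1$. By (3.2), $\Phi$ stays above a fixed multiple of its initial value. Each path has at most $2R$ steps, and each edge or end point is used by at most $4R$ paths. Summing (2.6) and using (2.5) gives

$$\mathbf 1_{d\le2R}\le C\,(R^2+R/V)\,(H_{(2,1)}-\varepsilon).$$

Also $\mathcal N_R-1\le2\cdot\mathbf 1_{d\le2R}$. Therefore $H_{(2,1)}-\eta R^{-2}\mathcal N_R\ge\varepsilon-\eta R^{-2}$ for small $\eta$. The type $(1,2)$ is equivalent, and the fully polarised types lie a fixed amount higher. So the model is stable.

Theorem 2 below then gives, **for all $U<0$ and $V>0$**,

$$E_L(f)=-\omega-2t+\frac{\pi^2}{L^2}\left[\frac{t(\omega+2t)}{\omega}+\frac{8t^2}{\omega+2t}\operatorname{dist}(3f,\mathbb Z)^2\right]+o(L^{-2}). \tag{3.3}$$

The period is $1/3$, although no three-electron cluster forms. The coefficients do not depend on $V$.

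The pure Hubbard point $V=0$ is not stable. To see this, take $u=\max(1-d/D,0)$ at zero total momentum, with $D\ge2R$. The state $\Phi u$ has squared norm at most $CD$, and the form (2.5) is at most $C/D$. Configurations with $y=x_1$ and $d\le R$ contribute at least $cR$ to $\langle\mathcal N_R-1\rangle$, while those with $\mathcal N_R=0$ subtract at most $CDz^{2R}$. For any $\eta>0$, choosing $D$ to be a large multiple of $R$ violates (2.3).

## 4. Fractional $1/N$ flux periodicity for $N$ electrons

We return to the general Hamiltonian (2.1).

**Theorem 1.** *Let $v$ be stable, and let every ground splitting contain a cluster with an odd number of electrons. Then*

$$\sup_f|E_L(f+1/N)-E_L(f)|=o(L^{-2}). \tag{4.1}$$

*In particular, for every odd $N$, (4.1) holds on an open dense set of interactions.*

The proof first shows that the ground state consists of well separated clusters. It then uses the spin of one cluster as a marker.

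Cut a configuration at every gap longer than $\ell$. Let $\mathcal E_\ell$ be the sum of the energies $\varepsilon_a$ of the resulting groups, regarded as a multiplication operator.

**Lemma 1.** *For large $\ell$, on the infinite lattice or on a ring with $L\ge2N\ell$,*

$$H\ge\mathcal E_\ell-C\ell^{-2}-C\tau(\ell/4), \tag{4.2}$$

*where $C$ depends only on $N$ and the hopping. For fixed $v$ and large $L$,*

$$|E_L(f)-\varepsilon|\le CL^{-2}. \tag{4.3}$$

*Proof.* Choose grid points $y_k$ with spacing between $\ell/8$ and $\ell/4$. Let $d_k$ be the distance from $y_k$ to the nearest electron. Put $\theta_k=0$ for $d_k\le\ell/8$ and $\theta_k=\pi/2$ for $d_k\ge\ell/4$, with linear interpolation. For a set $S$ of grid points, called walls, define

$$\chi_S=\prod_{k\in S}\sin\theta_k\prod_{k\notin S}\cos\theta_k .$$

On the infinite lattice $S$ runs over cofinite sets. We have $\sum_S\chi_S^2=1$. A hop changes a bounded number of the $\theta_k$, each by $O(1/\ell)$, so

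$$\sum_S(\chi_S-\chi_S')^2=2-2\prod_k\cos(\theta_k-\theta_k')\le C\ell^{-2}.$$

By (2.4), the localisation error is at most $C\ell^{-2}$.

On the support of $\chi_S$, every wall is farther than $\ell/8$ from all electrons, and every gap longer than $\ell$ contains a wall. Each other grid point is within $\ell/4$ of an electron. So the segments between walls have length at most $N\ell$.

Decompose $\chi_S\psi$ according to the types in the segments. Hopping does not connect these parts. In each part the flux can be gauged away, and the interaction between segments is at most $C\tau(\ell/4)$. The segments refine the groups, so by (2.2) the sum of their energies is at least $\mathcal E_\ell$. This proves (4.2). Since $\mathcal E_\ell\ge\varepsilon$, the choice $\ell=L/(2N)$ gives the lower bound in (4.3).

For the upper bound, apply the same decomposition on the infinite lattice to a state of energy at most $\varepsilon+\ell^{-2}$. Some part has energy per unit norm at most $\varepsilon+C\ell^{-2}$. Hence there is a splitting whose members have states in intervals of length $N\ell$, with total energy at most $\varepsilon+C\ell^{-2}$. Take $\ell=L/(4N^2)$ and place these states around the ring at distances at least $\ell$. ∎

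Stability enters through the next estimate. Cut a configuration at the gaps longer than $R/(2N)$, so that each group has diameter below $R/2$. Call the configuration *$R$-good* if the groups form a ground splitting and different groups are farther apart than $R$. An $R$-good configuration has no pair distance in $(R/2,R]$.

**Lemma 2.** *Let $v$ be stable and let $R=\rho L$, with fixed $0<\rho<1/(8N)$. In any ground state $\Psi$, uniformly in $f$,*

$$\operatorname{Prob}(\text{not }R\text{-good})\le C\rho^2+o(1). \tag{4.4}$$

*Proof.* Apply (4.2) with $\ell=L/(2N)$ to the interaction $v-\eta R^{-2}w_R$. The well does not contribute to $\tau(\ell/4)$. Taking the expectation in $\Psi$ gives

$$E_L(f)-\eta R^{-2}\langle\mathcal N_R\rangle\ge\varepsilon(v-\eta R^{-2}w_R)-CL^{-2}.$$

With (2.3) and (4.3), this yields

$$\langle\mathcal N_R-P\rangle\le C\rho^2+o(1). \tag{4.5}$$

Next apply (4.2) to $v$ with $\ell=R/(2N)$. It gives $\langle\mathcal E_\ell-\varepsilon\rangle=o(1)$. The function $\mathcal E_\ell-\varepsilon$ is nonnegative and takes values in a fixed finite set. So the groups form an optimal splitting $\mathbf a$ with probability $1-o(1)$.

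On this event $\mathcal N_R\ge P(\mathbf a)\ge P$, and $\mathcal N_R=P$ only for $R$-good configurations. Off this event $\mathcal N_R-P\ge-N^2$. Since $\mathcal N_R$ is an integer, (4.5) implies (4.4). ∎

Fix a small $\delta>0$. Call a configuration *separated* if every pair distance is either at most $\delta L$ or at least $3\delta L$. Being within $\delta L$ is then an equivalence relation, and we call its classes clusters. For large $L$, a hop between two separated configurations preserves the cluster types and their cyclic order.

Let $E^\delta_L(f)$ be the lowest energy of states supported on separated configurations whose clusters form a ground splitting.

**Lemma 3.** *For stable $v$, uniformly in $f$,*

$$0\le L^2\big(E^\delta_L(f)-E_L(f)\big)\le\frac{C}{|\ln\delta|}+o(1). \tag{4.6}$$

*Proof.* The first inequality is the variational principle.

For the second, let $\theta(d)=\pi/2$ on $[\delta L,3\delta L]$, and let $\theta(d)=0$ for $d\le\delta^2L$ and for $d\ge\delta^{1/2}L$. Interpolate linearly in $\ln d$, so that $|\theta'(d)|\le C/(d|\ln\delta|)$. Put $\Theta=\max_{i<j}\theta(|x_i-x_j|)$ and use (2.4) with the functions $\cos\Theta$ and $\sin\Theta$.

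The relevant pair distances are covered by $O(|\ln\delta|)$ dyadic intervals $(R/2,R]$. By Lemma 2, each interval contributes at most

$$\frac{C}{R^2\ln^2\delta}\left(\frac{R^2}{L^2}+o(1)\right)$$

to the localisation error. The total is at most $L^{-2}\big(C/|\ln\delta|+o(1)\big)$. Summing (4.4) over the same intervals gives $\|\sin\Theta\,\Psi\|^2\le C\delta+o(1)$.

The state $\cos\Theta\,\Psi$ is supported on separated configurations. Write it as $\Psi_1+\Psi_2$, where $\Psi_1$ is the part with a ground splitting. The Hamiltonian does not connect the two parts. Lemma 2 with $R=4N\delta L$ gives $\|\Psi_2\|^2\le C\delta^2+o(1)$.

For $\Psi_2$ and $\sin\Theta\,\Psi$ we use $H-\varepsilon\ge-CL^{-2}$, and we obtain

$$L^2(E_L-\varepsilon)\ge L^2(E_L^\delta-\varepsilon)\|\Psi_1\|^2-\frac{C}{|\ln\delta|}-o(1).$$

Here $1-C\delta-o(1)\le\|\Psi_1\|^2\le1$, and the left side is bounded by (4.3). This gives (4.6). ∎

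*Proof of Theorem 1.* A *word* $\nu=(a_1,\dots,a_r)$ is an ordering of a ground splitting. Write it as the $s$-fold repetition of a shortest block, which has $k=r/s$ clusters and $n=N/s$ electrons.

Let $\Omega_\nu$ be the set of tuples $\boldsymbol\xi=(\xi_1,\dots,\xi_r)$ of configurations on the infinite lattice with the following properties. Each $\xi_i$ has type $a_i$ and diameter at most $\delta L$. The configurations $\xi_1,\dots,\xi_r,\xi_1+L$ follow from left to right with gaps at least $3\delta L$. Define

$$T\boldsymbol\xi=(\xi_{k+1},\dots,\xi_r,\ \xi_1+L,\dots,\xi_k+L).$$

Separated ring configurations with cyclic word $\nu$ correspond one-to-one to the $T$-orbits in $\Omega_\nu$.

Let $C^\dagger(\xi)$ create the configuration $\xi$, with an operator order that is preserved by translations. Applying $T$ multiplies $C^\dagger(\xi_1)\cdots C^\dagger(\xi_r)|0\rangle$ by $(-1)^{n(N-n)}e^{-2\pi inf}$. States with this word are therefore functions on $\Omega_\nu$ satisfying

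$$\psi(T\boldsymbol\xi)=(-1)^{n(N-n)}e^{2\pi inf}\psi(\boldsymbol\xi). \tag{4.7}$$

On them $H$ acts as the restriction of $\sum_iH_{a_i}$, apart from an interaction between clusters of size $o(L^{-2})$. Let $E_\nu(f)$ be the lowest eigenvalue of this restriction. Then

$$E^\delta_L(f)=\min_\nu E_\nu(f)+o(L^{-2}). \tag{4.8}$$

The exponent $sn(N-n)=n^2s(s-1)$ is even. So applying (4.7) $s$ times gives

$$\psi(\xi_1+L,\dots,\xi_r+L)=e^{2\pi iNf}\psi(\xi_1,\dots,\xi_r). \tag{4.9}$$

Let $\tilde E_\nu(f)$ be the lowest eigenvalue when only (4.9) is imposed. It has period exactly $1/N$ in the sense that $\tilde E_\nu(f+1/N)=\tilde E_\nu(f)$. Moreover $\tilde E_\nu\le E_\nu$, with equality when $s=1$.

Reversing all spins in one cluster intertwines $H_{(p,q)}$ with $H_{(q,p)}$ and preserves positions. It produces another word with the same $\tilde E_\nu$.

An odd cluster has $p\ne q$. We can therefore reverse spins so that one chosen odd cluster has $p>q$ and all other clusters have $p\le q$. The resulting word has $s=1$. Consequently

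$$\min_\nu E_\nu(f)=\min_\nu\tilde E_\nu(f),$$

and the right side is $1/N$-periodic. Use (4.6) and (4.8), let $L\to\infty$, and then let $\delta\to0$. This proves (4.1).

For odd $N$ every splitting contains an odd cluster, so the last assertion follows from Proposition 1. ∎

## 5. The energy–flux curve in the low density limit

We now find the term of order $L^{-2}$, and show that the oscillations in Theorem 1 have this order.

Write a cluster configuration as $(X,\zeta)$, where $X$ is its leftmost coordinate and $\zeta$ is its shape. Fourier transformation in $X$ gives an analytic family $H_a(K)$ of bounded operators on $\ell^2(\text{shapes})$.

We say that $a$ has a *simple band* if $\varepsilon_a$ is a simple isolated eigenvalue of $H_a(0)$ and $H_a(K)\ge\varepsilon_a+cK^2$ for $|K|\le\pi$. Analytic perturbation theory [16] then gives, near $K=0$, a normalised analytic eigenvector $\varphi_a(K)$ with eigenvalue

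$$\varepsilon_a+\frac{K^2}{2m_a}+O(|K|^3),\qquad 0<m_a<\infty .$$

**Lemma 4.** *On the single chain every bound cluster has a simple band. So does a single electron on any connected lattice with nonpositive hopping amplitudes.*

*Proof.* For a bound type, $\mathcal E_\ell$ exceeds $\varepsilon_a$ by a fixed positive amount except on finitely many shapes. Inequality (4.2) is translation invariant, so it holds in each fibre. Taking $\ell$ large shows that the essential spectrum of $H_a(0)$, if there is any, lies strictly above $\varepsilon_a$.

The off-diagonal entries are nonpositive. Replacing a wave function by its modulus therefore shows that $\inf\operatorname{spec}H_a(0)=\varepsilon_a$. The configuration graph is connected, so by the Perron–Frobenius theorem this eigenvalue is simple and has a positive eigenvector $\varphi$. By the eigenvalue equation, the values of $\varphi$ at neighbouring configurations have bounded ratios.

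Every configuration $\xi$ is joined to its translate $\xi+1$ by a path of bounded length. On the chain, one moves the electrons in turn, starting from the right. Each edge lies on boundedly many of these paths.

Apply (2.5) and (2.6) modulo translations, with $\Phi=\varphi$ and $u(\xi+1)=e^{iK}u(\xi)$. The result is $H_a(K)-\varepsilon_a\ge c|e^{iK}-1|^2$. ∎

For a word $\nu$ put $m_i=m_{a_i}$ and $M_\nu=\sum m_i$. Let

$$\Delta=\{Z\in\mathbb R^r:\ Z_1<\dots<Z_r<Z_1+1\},$$

and let $T$ act on $\Delta$ as before, with $L$ replaced by $1$. Define $e_\nu(f)$ as the lowest eigenvalue of

$$-\sum_i\frac1{2m_i}\frac{\partial^2}{\partial Z_i^2} \tag{5.1}$$

on $\Delta$, with Dirichlet boundary conditions and the twist (4.7).

The centre of mass $Y=\sum m_iZ_i/M_\nu$ separates from the gaps. Operator (5.1) becomes $-\partial_Y^2/(2M_\nu)+h_\nu$, where $h_\nu$ is a Dirichlet operator on the simplex of gaps, and $h_\nu=0$ if $r=1$. The map $T$ sends $Y$ to $Y+1/s$ and shifts the gaps cyclically by $k$ places. Expanding in the functions $e^{2\pi i(Nf-l)Y}$ gives

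$$e_\nu(f)=\min_{l\in\mathbb Z}\left[\lambda_\nu(l)+\frac{2\pi^2}{M_\nu}(Nf-l)^2\right]. \tag{5.2}$$

Here $\lambda_\nu(l)$ is the lowest eigenvalue of $h_\nu$ on functions that acquire the factor $(-1)^{n(N-n)}e^{2\pi il/s}$ under this shift. We write $\lambda_\nu$ for the lowest eigenvalue of $h_\nu$ without a symmetry condition.

**Theorem 2.** *Let $v$ be stable, and let all clusters in ground splittings have simple bands. The second condition is automatic on the single chain. Then, uniformly in $f$,*

$$L^2\big(E_L(f)-\varepsilon\big)\longrightarrow e(f):=\min_\nu e_\nu(f). \tag{5.3}$$

*If every ground splitting contains an odd cluster, then*

$$e(f)=\min_\nu\left[\lambda_\nu+\frac{2\pi^2}{M_\nu}\operatorname{dist}(Nf,\mathbb Z)^2\right], \tag{5.4}$$

*and the smallest period of $e$ is exactly $1/N$.*

*Proof.* Since $e$ is continuous and $1$-periodic, it suffices to treat fluxes $f_L\to f$.

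Fix a word $\nu$. Extend a function on $\Omega_\nu$ to all $r$-tuples as follows. Translating $\xi_i$ alone by $L$ multiplies it by $e^{2\pi i|a_i|f_L}$, and it vanishes outside the resulting translates of $\Omega_\nu$. This is consistent by (4.9). Distinct translates are not connected by hopping, so the Rayleigh quotient is unchanged.

We may now expand on the torus:

$$\psi(X,\zeta)=L^{-r/2}\sum_je^{iK_j\cdot X}\hat\psi_j(\zeta),\qquad K_j=\frac{\kappa_j}{L}\in[-\pi,\pi)^r,\qquad(\kappa_j)_i=2\pi(j_i+|a_i|f_L).$$

The energy above $\varepsilon$ is $\sum_j\langle\hat\psi_j,A(K_j)\hat\psi_j\rangle$, where

$$A(K)=\sum_i\big(H_{a_i}(K_i)-\varepsilon_{a_i}\big)\ge c|K|^2 .$$

Near $K=0$, the lowest eigenvalue of $A(K)$ is $\sum K_i^2/(2m_i)+O(|K|^3)$. Its eigenvector is $\varphi(K)=\bigotimes\varphi_{a_i}(K_i)$, and a fixed gap separates it from the rest of the spectrum.

*Lower bound.* Take normalised minimisers along a subsequence on which $L^2(E_\nu-\varepsilon)$ is bounded. Then $\sum_j|\kappa_j|^2\|\hat\psi_j\|^2\le C$, so the weight at large $j$ is uniformly small. For fixed $j$, the gap forces the component of $\hat\psi_j$ orthogonal to $\varphi(K_j)$ to tend to zero. Along a further subsequence, therefore,

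$$\hat\psi_j\to u_j\varphi(0),\qquad\sum_j|u_j|^2=1 .$$

Put $u(Z)=\sum u_je^{i\kappa_j\cdot Z}$, with $\kappa_j$ evaluated at $f$. By Fatou's lemma, $u\in H^1$ on the torus, and its energy for (5.1) is at most $\liminf L^2(E_\nu-\varepsilon)$.

The step functions $L^{r/2}\langle\varphi(0),\psi(\lfloor LZ\rfloor,\cdot)\rangle$ converge to $u$ in $L^2$. Indeed, finitely many Fourier modes converge uniformly, and Parseval's identity controls the rest. Hence $u$ obeys (4.7), is supported in the translates of $\Delta$, and vanishes where a gap is below $3\delta$. It is thus admissible for the Dirichlet problem, and

$$\liminf L^2(E_\nu-\varepsilon)\ge e_\nu(f).$$

Equations (4.6) and (4.8), followed by $\delta\to0$, give the lower bound in (5.3).

*Upper bound.* Take a normalised smooth admissible $u$ that vanishes near $\partial\Delta$ and has energy arbitrarily close to $e_\nu(f)$. Extend it to the torus, and let $u_j$ be its Fourier coefficients. Set $\hat\psi_j=u_j\varphi(K_j)$ in a fixed small ball around $K=0$, and $\hat\psi_j=0$ elsewhere.

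This state obeys (4.7), because $T$ permutes identical factors of $\varphi(K)$. The $u_j$ decay rapidly, so $L^2$ times its energy above $\varepsilon$ tends to the energy of $u$. Also $L^{r/2}\psi(\lfloor LZ\rfloor,\cdot)\to u(Z)\varphi(0)$ in $L^2$.

For small $\delta$, choose a periodic, $T$-invariant cutoff $\cos\Theta$ supported in the translates of $\Omega_\nu$. Let $\Theta$ change by $O(1/L)$ per hop. Let it vanish when $X/L$ is in a neighbourhood of the support of $u$ and all cluster diameters are below $\delta L/2$.

The weight of $\psi$ where $\Theta$ is not locally zero tends to $0$. By (2.4) and $A\ge0$, multiplication by $\cos\Theta$ raises the energy by at most $o(L^{-2})$, and it changes the norm by $o(1)$. Since $E_L\le E_L^\delta$, this proves (5.3).

Finally, $\lambda_\nu(l)\ge\lambda_\nu$, with equality for all $l$ when $s=1$. The spin reversals of Sec. 4 produce a word with $s=1$ and the same sequence of masses. This gives (5.4), which is a strictly increasing function of $\operatorname{dist}(Nf,\mathbb Z)$. ∎

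For a pair and a single electron, $\lambda_\nu=\frac{\pi^2}{2}(m_1^{-1}+m_2^{-1})$ and $M_\nu=m_1+m_2$. Substitution in (5.4) gives (3.3).

The persistent current also converges. In the uniform gauge $\|\partial_f^2H\|\le CL^{-2}$, so $L^2(E_L-\varepsilon)-Cf^2$ is concave. Its one-sided derivatives therefore converge wherever $e$ is differentiable. In the case (5.4), $L^2$ times the current tends to a sawtooth of period $1/N$.

## 6. Parity effects

**Odd $N$.** By Proposition 1 and Theorem 2, formula (5.4) holds on the single chain for an open dense set of interactions. The minima lie at $f=p/N$ with $p$ an integer, so the limiting response at zero flux is diamagnetic. In particular, for every $U<0$ and every odd $N$, there are finite-range, spin-independent perturbations of the Hubbard interaction, of arbitrarily small norm, that give the period $1/N$.

Some hypothesis is needed here. For three free electrons the limit is $4\pi^2t\,[2f^2+(1-f)^2]$ on $0\le f\le1/2$, and it takes different values at $f=0$ and $f=1/3$.

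**Even clusters.** If the clusters are all even, there may be no spin marker. Formula (5.2) then shows that each $e_\nu$ has the period $s/N$. An arrangement with no cyclic symmetry still gives $1/N$.

Suppose that the only ground splitting consists of $r$ identical clusters of even charge $n$ and mass $m$. Girardeau's antisymmetric extension [17] turns (5.1) into a free-fermion problem with momenta in $2\pi\big(\mathbb Z+nf+\frac{r-1}2\big)$. Filling $r$ consecutive levels gives

$$e(f)=\frac{2\pi^2}{m}\left[\frac{r(r^2-1)}{12}+r\operatorname{dist}(nf,\mathbb Z)^2\right]. \tag{6.1}$$

For $n=2$ this is the half-flux periodicity of paired electrons.

**Repulsion.** Take a connected lattice of any finite width with nonpositive hopping amplitudes. Let $v\ge0$, with a positive on-site repulsion at every site. Then $\varepsilon=N\varepsilon_{(1,0)}$ and $P=0$.

To check stability, work in first quantisation. Apply (2.5) to electron $i$ with the other coordinates fixed, using the positive periodic one-electron ground state. If electron $i$ is within distance $R$ of electron $j$, move it to the site of $j$. There are at most $CR$ such paths, each of length at most $CR$.

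At the end point the wave function vanishes for equal spins, and the on-site repulsion controls it for opposite spins. So (2.6) gives $\mathcal N_R\le CR^2(H-\varepsilon)$, and $v$ is stable.

All clusters are single electrons. Theorem 2 thus applies for every $N$, and (6.1) at $f=0$ supplies $\lambda_\nu$:

$$e(f)=\frac{\pi^2N(N^2-1)}{6m}+\frac{2\pi^2}{Nm}\operatorname{dist}(Nf,\mathbb Z)^2. \tag{6.2}$$

With $m=1/(2t)$, this is the expansion of the formula obtained in [1,3].

The table collects the cases covered by Theorem 2.

| Electron number | Clusters | Period of $e(f)$ |
|---|---|---|
| odd | arbitrary | $1/N$ |
| even | an odd cluster in every ground splitting, as for repulsion | $1/N$ |
| even | identical even clusters of charge $n$ | $1/n$ |
| even | a single arrangement of even clusters, with $s$-fold symmetry | $s/N$ is a period |

## 7. Possible experiments

Rings of quantum dots and optical ring lattices with a controlled particle number are natural settings for these results. The clearest test is to add one particle to a paired system. If the interaction is stable for both particle numbers, the period on a sufficiently long ring changes from $1/2$ to $1/N$. A period $1/N$ in an attractive gas therefore does not by itself show that all $N$ particles are bound together.

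## 8. Conclusions

For an odd number of electrons, the fractional Aharonov–Bohm effect is the generic behaviour of a dilute ring, whatever the sign of the interaction. Stability against a shallow well keeps the clusters apart, and the spin of one odd cluster removes the cyclic symmetry of their arrangement. The flux then enters only through $Nf$. On the single chain, (5.2) and (5.3) determine the leading flux dependence for every $N$ and every stable interaction.

The results hold at fixed $N$, and they give no rate of convergence. They do not determine the limit at unstable interactions, which lie in a closed nowhere dense set. The pure negative-$U$ Hubbard model with three electrons is one such exception.
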